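\documentclass[10pt,aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{When transformation noncontextuality implies covariance of Wigner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catani showed that covariance of a Wigner representation yields transformation noncontextuality, and conjectured the converse for the ontological model given by that representation. We settle the conjecture for qubits and for qudits of every odd dimension. It is true for any number of qubits and any phase convention, because every unitary that permutes a Pauli-covariant operator basis is a Clifford gate. It is false for every odd-dimensional system except a single qutrit. If the Wigner function is required to factorize, it holds exactly for qubits and qutrits. For qubits we also remove the assumption that the model is a Wigner representation: a subtheory containing the Pauli gates, the Pauli measurements and their mixed eigenstates is noncontextual if and only if it has a non-negative covariant Wigner function. Preparation and transformation noncontextuality already force covariance. A three-qubit example shows that transformation noncontextuality alone does not.
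\end{abstract}

\maketitle

\section{Introduction}

There is more than one way to say that a set of quantum gates behaves classically. One can ask that the gates move a Wigner function by affine symplectic maps of the phase space, which is called covariance \cite{Gross,Zhu16}. One can also ask for an ontological model in which the representation of a channel does not depend on how the channel is implemented, which is called transformation noncontextuality \cite{Spekkens05}. The first requirement is geometric and useful for classical simulation. The second is operational and mentions no geometry. It is therefore natural to ask whether the geometry can be derived from the operational principle.

Catani \cite{Catani} proved the implication from covariance to transformation noncontextuality. He conjectured the converse when the ontological model is the Wigner representation itself. In support of this he showed, with a contribution from Zhu, that a non-negatively represented unitary permutes the phase-point operators. It remained open whether the permutation is affine. He also asked for a subtheory that has a transformation noncontextual model of some other kind, but no covariant Wigner function.

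The closest results known to us concern a special Wigner function, or start from Clifford gates. For Gross' function in odd dimensions, the unitaries that preserve non-negativity are Clifford gates \cite{Gross}. The same holds for unitaries that preserve the states that are non-negative in all the Gibbons--Hoffman--Wootters functions at once \cite{GHW,Cormick}. Zhu showed that no operator basis is covariant under the whole multiqubit Clifford group \cite{Zhu16,Zhu17}. Raussendorf, Okay, Zurel and Feldmann gave a cohomological criterion for Clifford covariance and ruled it out in all even dimensions \cite{ROZF}. On the ontological side, Lillystone, Wallman and Emerson proved that the single qubit stabilizer theory is preparation or transformation contextual \cite{LWE}. Schmid, Selby, Pusey and Spekkens showed that diagram-preserving noncontextual models come from operator bases \cite{SSPS}, and this was used to classify such models of the full stabilizer theories \cite{SDSP}. These results do not decide whether a non-Clifford gate can be classical in a suitably chosen representation.

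In this article we show that the answer depends on the parity of the dimension, and that here the qubits are the rigid case. For qubits, every unitary that permutes a Pauli-covariant operator basis is a Clifford gate (proposition \ref{Qubits}). The basis need not be Hermitian, orthogonal or factorized. This proves the conjecture for qubits. It also leads to a converse of Catani's result for arbitrary ontological models and arbitrary groups of gates containing the Pauli group (proposition \ref{Models}). The preparation noncontextuality assumed there cannot be dropped, and the example that shows this answers Catani's second question (proposition \ref{Separation}).

In odd dimensions we disprove the conjecture, and determine exactly the cases in which it survives (propositions \ref{Odd} and \ref{Qutrits}). We also give a counterexample that no change of basis in the Hilbert space makes covariant (proposition \ref{Essential}).

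Section \ref{Definitions} fixes the definitions. Section \ref{Example} presents the three-qubit example, section \ref{Results} contains the statements and proofs, and section \ref{Discussion} discusses their scope.

\section{Definitions}
\label{Definitions}

We consider $n$ systems of dimension $d$, where $d=2$ or $d\ge3$ is odd, as in \cite{Catani}. We write $D=d^n$ and $\omega=e^{2\pi i/d}$. A \emph{gate} is a unitary up to a phase, and all groups of gates are taken modulo phases.

\subsection{Wigner functions}

The phase space is $V=\Z_d^{2n}$. Let $X^x\ket{u}=\ket{u+x}$ and $Z^z\ket{u}=\omega^{z\cdot u}\ket{u}$. For $a=(x,z)\in V$ and odd $d$, set $T_a=\omega^{-x\cdot z/2}Z^zX^x$, with the division taken in $\Z_d$. For qubits, $T_a$ is the tensor product of the matrices $\I,X,Y,Z$ that is proportional to $Z^zX^x$. The relation $T_aT_b=\omega^{[a,b]}T_bT_a$ defines the symplectic form. We identify $V$ with the group of Pauli gates $T_a$.

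\begin{Definition}[Wigner function]
Let $k:V\to\Z_d$ satisfy $k(0)=0$ and $k(-a)=-k(a)$. The phase-point operators are
\begin{equation}\label{PhasePoint}
A_0=\frac1D\sum_{a\in V}\omega^{k(a)}T_a,\qquad A_v=T_vA_0T_v^\dagger .
\end{equation}
A state $\rho$, an effect $\Pi$ and a channel $\varepsilon$ are represented by
\[
W_\rho(v)=\tfrac1D\Tr[A_v\rho],\qquad W_\Pi(v)=\Tr[A_v\Pi],\qquad W_\varepsilon(v'|v)=\tfrac1D\Tr[A_{v'}\varepsilon(A_v)].
\]
\end{Definition}

This is the family used in \cite{Catani}, following \cite{Raussendorf17}. The function $k$ records the phase convention called $\gamma$ there, and the two conditions say that $A_0$ has unit trace and is Hermitian. For odd $d$, the choice $k=0$ gives Gross' function. In all cases $\Tr[A_uA_v]=D\delta_{u,v}$ and $\sum_vA_v=D\I$. The Wigner function \emph{factorizes} if $A_0$ is a tensor product of single-system phase-point operators. Factorization is listed among the properties of Wigner functions in \cite{Catani}, but it does not hold for every $k$. We treat both readings.

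\begin{Definition}[Pauli basis and symmetry]
A \emph{Pauli basis} is a linear basis of the $D\times D$ matrices of the form $A_v=T_vA_0T_v^\dagger$, $v\in V$. Equivalently, $A_0=\sum_ac_aT_a$ with all $c_a\neq0$. A \emph{symmetry} of the basis is a gate that permutes its elements by conjugation.
\end{Definition}

The implication (i)$\Rightarrow$(ii) in the next lemma is the one proven in \cite{Catani}.

\begin{Lemma}\label{Positive}
For a Wigner function and a gate $g$, the following are equivalent: (i) $W_g\ge0$; (ii) $g$ is a symmetry; (iii) $g$ maps the set $K$ of all states with $W_\rho\ge0$ into itself.
\end{Lemma}

\begin{proof}
Clearly (ii)$\Rightarrow$(i)$\Rightarrow$(iii). Assume (iii). An isometry of a compact set into itself is onto, so $gKg^\dagger=K$. Since $\|A_v\|\le\sqrt D$, the state $\rho_v\propto\I-A_v/D$ is positive definite. Its Wigner function vanishes at $v$ and is positive elsewhere. Thus, near $\rho_v$, the boundary of $K$ in the space of unit-trace Hermitian matrices is the hyperplane $\Tr[A_v\rho]=0$. Near the positive definite state $g\rho_vg^\dagger$, the boundary lies in the finite union of the hyperplanes $\Tr[A_w\rho]=0$. Hence $gA_vg^\dagger$ is proportional to some $A_w$, and taking traces gives equality.
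\end{proof}

\subsection{Covariance}
\label{SecCovariance}

A gate $g$ is \emph{Clifford} if it normalizes $V$. Then $gT_ag^\dagger\propto T_{S_ga}$ for a symplectic matrix $S_g$. A gate is \emph{covariantly represented} if $gA_vg^\dagger=A_{Sv+a}$ for all $v$, for some symplectic $S$ and some $a\in V$. We will use the following facts, which hold for every Pauli basis.

\begin{itemize}
\item[(F1)] A symmetry is determined by its permutation of the basis. The symmetries therefore form a finite permutation group. The subgroup $V$ acts \emph{regularly}: exactly one of its elements maps a given point to another given point.
\item[(F2)] A symmetry $g$ has $|\Tr\,g|^2$ fixed points. Both numbers equal the trace of the map $B\mapsto gBg^\dagger$.
\item[(F3)] A symmetry is Clifford if and only if its permutation is affine, and it is then covariantly represented. Indeed, if $g$ is Clifford and $gA_0g^\dagger=A_a$, then $gA_vg^\dagger=A_{S_gv+a}$. If $g$ acts as $v\mapsto Sv+a$, then $gT_vg^\dagger$ and $T_{Sv}$ induce the same permutation and so are the same gate.
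\item[(F4)] A Clifford symmetry $h$ that fixes $A_0$ satisfies $h(c_aT_a)h^\dagger=c_{S_ha}T_{S_ha}$, as one sees by comparing coefficients.
\end{itemize}

Conjecture 1 of \cite{Catani} says that a Wigner function that provides a transformation noncontextual model of a subtheory represents its gates covariantly. The symmetries of a Wigner function, together with its non-negative states and measurements, always form such a subtheory. By lemma \ref{Positive} and (F3), the conjecture is therefore the statement that \emph{every symmetry of a Wigner function is a Clifford gate}.

\subsection{Transformation noncontextuality}

A subtheory $(\mathcal S,\mathcal T,\mathcal M)$ has a group of gates $G$, and $\mathcal T$ consists of their finite convex mixtures. The set of states $\mathcal S$ and the set of measurements $\mathcal M$ are invariant under $G$ and closed under mixing. The set $\mathcal M$ is also closed under classical post-processing.

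An ontological model \cite{Spekkens05} has a measurable space $\Lambda$. It assigns probability measures $\mu$ to preparation procedures, Markov kernels $\Gamma$ to transformation procedures, and response functions $\xi$ to measurement outcomes, so as to reproduce the Born rule. As usual, mixing and post-processing of procedures are represented by the same operations in the model, and a preparation followed by a transformation is a preparation, represented by $\Gamma\mu$.

\begin{Definition}[Noncontextuality]
A model is \emph{transformation noncontextual} if $\Gamma$ depends only on the channel, \emph{preparation noncontextual} if $\mu$ depends only on the state, and \emph{measurement noncontextual} if $\xi$ depends only on the effect. It is \emph{noncontextual} if it has all three properties.
\end{Definition}

\begin{Definition}[Pauli-complete subtheory]
An $n$-qubit subtheory is \emph{Pauli-complete} if, for every $a\ne0$, it contains the gate $T_a$, the states $(\I\pm T_a)/D$, and the measurement $\{(\I\pm T_a)/2\}$.
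\end{Definition}

Pauli-completeness does not require joint measurements of commuting observables, nor pure states when $n>1$. The listed states and effects are non-negative in every qubit Wigner function, so the condition favors none of them.

\section{The three-qubit controlled-$Z$ theory}
\label{Example}

We first illustrate how much room transformation noncontextuality leaves by itself. Let $G_3$ be the group generated by the three-qubit Pauli gates and $\mathrm{CZ}_{12},\mathrm{CZ}_{13},\mathrm{CZ}_{23}$. Consider the computational basis and, for $0\ne x\in\Z_2^3$ and $j\in\{0,1\}$, the orthonormal basis formed by the rays of
\[
\tfrac1{\sqrt2}\left(\ket{u}\pm i^j\ket{u+x}\right),\qquad u\in\Z_2^3 .
\]
Bit flips and diagonal sign changes permute the rays of each of these fifteen bases, and hence so does $G_3$. The operator $T_{(x,z)}$ is diagonal in the computational basis if $x=0$, and in the basis labeled by $x$ and $j=x\cdot z$ otherwise. Let $\mathcal S$ be the convex hull of the $120$ rays, and let $\mathcal M$ be generated by the Pauli measurements. The resulting subtheory is Pauli-complete.

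Take the rays $\psi$ as ontic states, as in the Beltrametti--Bugajski model \cite{BB}. Represent a random preparation of rays by its weights, and an effect by $\xi_\Pi(\psi)=\bra\psi\Pi\ket\psi$. For $\varepsilon\in\mathcal T$ set
\[
\Gamma_\varepsilon(\psi'|\psi)=\bra{\psi'}\varepsilon(\ket\psi\bra\psi)\ket{\psi'}
\]
if $\psi$ and $\psi'$ lie in the same basis, and zero otherwise. The state $\varepsilon(\ket\psi\bra\psi)$ is diagonal in the basis of $\psi$, so the model reproduces the Born rule and respects composition. It is transformation and measurement noncontextual by construction.

Nevertheless, we will see in proposition \ref{Separation} that no Wigner function represents $G_3$ covariantly. The reason is that $G_3$ contains a second copy of the Pauli group, obtained by conjugating $V$ with the CCZ gate. Excluding such a second copy is the first step towards the general result.

\section{Results}
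\label{Results}

We begin with the conjecture for qubits, in a stronger form.

\begin{Proposition}\label{Qubits}
Every symmetry of an $n$-qubit Pauli basis is a Clifford gate. In particular, in every $n$-qubit Wigner function, a gate is non-negatively represented if and only if it is covariantly represented.
\end{Proposition}

The proof needs two lemmas. The first uses the description of regular abelian affine groups by commutative products, due to Caranti, Dalla Volta and Sala \cite{CDS}. A comparison of two translation groups also underlies Yoshiara's work on quadratic APN functions \cite{Yoshiara}. Recall that a group is an elementary abelian $2$-group if all its elements square to the identity.

\begin{Lemma}\label{Cubic}
Fix a qubit Pauli basis and a subgroup $E\le V$. Let $E'$ be an elementary abelian $2$-group of Clifford symmetries that acts regularly on $\{A_y:y\in E\}$. If $E$ and $E'$ normalize each other, then
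\[
S_ey+y\in E^\perp\qquad\text{for all }e\in E',\ y\in E,
\]
where $E^\perp$ is the symplectic complement. In particular, if $E=V$ then $E'=V$.
\end{Lemma}

\begin{proof}
All vectors in this proof belong to $E$. Let $e_x\in E'$ be the element that sends $A_0$ to $A_x$, and let $S_x$ be its symplectic matrix. Define $x\circ y=S_xy+y\in E$. Then $e_x$ acts on labels as $y\mapsto x+y+x\circ y$.

Evaluating $e_xe_y=e_ye_x$ and $e_x^2=1$ at the origin gives $x\circ y=y\circ x$ and $x\circ x=0$. In particular, the product is bilinear. The commutator of $e_x$ and $T_y$ is the gate $T_{x\circ y}$. It lies in $E'$, so it commutes as a gate with every $e_w$. Therefore
\begin{equation}\label{Nil}
w\circ(x\circ y)=0,\qquad\text{and so}\qquad S_xS_{x'}=S_{x+x'}\ \text{ on }E .
\end{equation}
Since $S_x$ is symplectic and $S_x^2=1$, we have $[x\circ y,w]=[y,x\circ w]$. Hence
\[
\tau(x,y,w)=[x\circ y,w]
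\]
is a symmetric trilinear form, which vanishes when two arguments coincide. We must show that $\tau=0$.

By \eqref{Nil} and the symmetry of $\tau$, the span $L$ of all products is isotropic. We can thus choose Hermitian operators $P_l=\pm T_l$, $l\in L$, with $P_lP_m=P_{l+m}$. The gate $h_x=T_xe_x$ fixes $A_0$ and has symplectic matrix $S_x$. By (F4) and \eqref{Nil}, conjugation by $h_x$ fixes every $P_l$, and conjugations by $h_xh_{x'}$ and by $h_{x+x'}$ agree on every $T_y$. Conjugation by $h_x$ also fixes $T_x$, since $S_xx=x$.

The operators $P_{x\circ y}$ and $T_y$ commute, because $\tau(x,y,y)=0$. Their product is Hermitian, so we can define $Q(x,y)\in\Z_2$ by
\[
h_xT_yh_x^\dagger=(-1)^{Q(x,y)}P_{x\circ y}T_y .
\]
The preceding paragraph gives
\begin{equation}\label{Q1}
Q(x+x',y)=Q(x,y)+Q(x',y),\qquad Q(x,x)=0 .
\end{equation}
Conjugating $T_yT_w$ and moving $P_{x\circ w}$ past $T_y$ gives
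\begin{equation}\label{Q2}
Q(x,y+w)=Q(x,y)+Q(x,w)+\tau(x,y,w).
\end{equation}
Expanding $Q(x+y,x+y)=0$ with \eqref{Q1} and \eqref{Q2} yields $Q(x,y)=Q(y,x)$. So $Q$ is additive in its second argument too, and \eqref{Q2} gives $\tau=0$.

If $E=V$, every $S_e$ is the identity. Then $E'$ consists of Pauli gates, and $|E'|=|V|$.
\end{proof}

The second lemma concerns only permutation groups. Its proof adapts standard arguments on trivial-intersection subgroups \cite{Timmesfeld} and on counting involutions \cite{Bender}, and we give it in full.

\begin{Lemma}\label{Groups}
Let $G$ be a finite permutation group with a regular elementary abelian $2$-subgroup $V$. Suppose that any two distinct conjugates of $V$ generate $G$, and let $V'\ne V$ be a conjugate. Let $E$ be the subgroup of $V$ that normalizes $V'$, and $E'$ the subgroup of $V'$ that normalizes $V$. Then:
\begin{itemize}
\item[(a)] $E$ and $E'$ normalize each other, and $N=EE'$ is normal in $G$;
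\item[(b)] $E$, $E'$ and $N$ have the same orbits;
\item[(c)] $E$ and $E'$ have index two in $V$ and $V'$. For $t\in V\setminus E$ and $t'\in V'\setminus E'$, the image of $tt'$ in $G/N$ has odd order greater than one.
\end{itemize}
\end{Lemma}

\begin{proof}
By a conjugate we mean a conjugate of $V$. In a $2$-group every proper subgroup lies in a proper normal subgroup, so $G$ is not a $2$-group. If $R$ is a normal $2$-subgroup and $V_1$ is a conjugate, then $V_1R$ is proper and so contains no other conjugate. In particular, $R$ normalizes $V_1$.

A regular abelian group is its own centralizer, so the center of $G$ lies in every conjugate. Conversely, an element of two distinct conjugates is central. It follows that
\begin{equation}\label{TI}
\text{an element commuting with a noncentral element of a conjugate normalizes that conjugate.}
\end{equation}

\emph{(a)} Commutators between $E$ and $E'$ lie in $V\cap V'$, which is contained in both $E$ and $E'$. So the two groups normalize each other and $N$ is a $2$-group. For $t\in V$ and $e\in E'$, the commutator $t\cdot ete$ lies in $V$ and commutes with $e$. It is trivial if $e$ is central, and lies in $E$ by \eqref{TI} otherwise. Hence $V$ normalizes $N$. So does $V'$, by symmetry, and $N$ is normal.

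Let $R$ be the largest normal $2$-subgroup of $G$. Then $E\le V\cap N\le V\cap R\le E$, so these three groups coincide. The equality $E=V\cap R$ applies to any pair of distinct conjugates, and $V\cap R=V\cap N$ is preserved under conjugation. Thus, for distinct conjugates $V_1,V_2$,
\begin{equation}\label{Normalizer}
\{t\in V_1:\ t\text{ normalizes }V_2\}=V_1\cap N .
\end{equation}

\emph{(b)} Let $x$ be a point and $e\in E'$. Choose $t\in V$ with $tx=ex$. Both $t$ and $ete$ belong to $V$ and send $ex$ to $x$, so they are equal. If $e$ is noncentral, then $t\in E$ by \eqref{TI}. If $e$ is central, then $t=e\in E$. Hence $E'x\subseteq Ex$, and symmetry gives $E'x=Ex=Nx$.

\emph{(c)} Denote images in $G/N$ by bars. By (b), every $\bar V_1$ acts regularly on the set of $N$-orbits. It is nontrivial, since $G$ is not a $2$-group. As $V_1N$ contains only one conjugate, distinct conjugates have distinct images, and $\bar g$ normalizes $\bar V_1$ only if $g$ normalizes $V_1$. Let $\mathcal I$ be the set of nonidentity elements of all the groups $\bar V_1$. By \eqref{Normalizer}, an element of $\mathcal I$ lies in exactly one of these groups and normalizes no other. In particular, commuting elements of $\mathcal I$ lie in the same group.

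If $s,s'\in\mathcal I$ lie in different groups, then $ss'$ has odd order. Otherwise let $c$ be the involution in $\langle ss'\rangle$, which is central in the dihedral group $\langle s,s'\rangle$. The reflection $sc$ is conjugate to $s$ or to $s'$, so it belongs to $\mathcal I$, and it commutes with $s$. Hence $c$ lies in the group containing $s$. In the same way it lies in the group containing $s'$, which is impossible.

It remains to show that $q=|\bar V|$ equals two. Suppose $q>2$. Let $M$ be the normalizer of $\bar V$ and $m\ge2$ its index. The $(m-1)(q-1)$ elements of $\mathcal I\setminus\bar V$ lie in the $m-1$ left cosets other than $M$. So there are two of them, $s\ne s'$, with $r=ss'\in M$. They lie in different groups, since otherwise $r$ would be an element of $\mathcal I\setminus\bar V$ normalizing $\bar V$. Thus $r$ has odd order greater than one, and $srs=r^{-1}$.

No $t\in\bar V\setminus\{1\}$ commutes with $r$. If one did, the element $ts$ would invert $r$ while having odd order, which forces $r=r^{-1}$. Now identify the set of $N$-orbits with the vector space $\bar V$. The element $r$ acts on it as an affine map whose linear part, conjugation by $r$, fixes no nonzero vector. So $r$ has exactly one fixed point. Since $s$ inverts $r$, it fixes that point too. This contradicts the regularity of the group containing $s$.
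\end{proof}

\begin{proof}[Proof of proposition \ref{Qubits}]
\emph{Reduction.} Every $2$-group $P$ of symmetries containing $V$ normalizes $V$. Otherwise the normalizer $M$ of $V$ in $P$ is proper, so some $g\in P\setminus M$ normalizes $M$. Then $V$ and $gVg^{-1}$ are distinct normal subgroups of $M$, contrary to lemma \ref{Cubic}. The same statement holds for any conjugate of $V$ by a symmetry. Hence two distinct conjugates never generate a $2$-group: they would normalize each other, again contrary to lemma \ref{Cubic}.

Suppose that the proposition fails. Let $G$ be a minimal group of symmetries that contains $V$ and does not normalize it. If $V$ and another conjugate $V'$ generated a proper subgroup, then $V'$ would normalize $V$ and $VV'$ would be a $2$-group. So any two distinct conjugates generate $G$. Take $V',E,E',N$ as in lemma \ref{Groups}.

\emph{Block structure.} We have $E=z^\perp$ for some $z\ne0$, and $G$ permutes the two orbits of $N$, which are the cosets of $E$. Since
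\[
\sum_v(-1)^{[v,z]}A_v=D^2c_zT_z ,
\]
a gate that preserves both orbits commutes with the operator $T_z$. After conjugating everything by a Clifford gate, we may assume that $T_z=Z_1$. Such gates are then block diagonal, $g=g_0\oplus g_1$, with blocks acting on the other $n-1$ qubits. The group $E$ consists of the gates $T_b\oplus(\pm T_b)$, with $b\in\Z_2^{2n-2}$.

By lemma \ref{Cubic}, an element of $E'$ conjugates $\I\otimes T_b$ to $\pm\I\otimes T_b$ or to $\pm Z\otimes T_b$. Each of its blocks therefore conjugates every $T_b$ to $\pm T_b$, and so is proportional to a Pauli operator. Thus all the elements of $N$ have blocks proportional to Pauli operators. We also note that
\begin{equation}\label{Scalar}
\I\oplus\alpha\I\in G\quad\Longrightarrow\quad\alpha=\pm1 .
\end{equation}
Indeed, this gate preserves both orbits and commutes with $E$. It acts on each orbit as an element of $E$, so its square is trivial.

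\emph{Contradiction.} Let $t=X_1\in V\setminus E$ and $t'\in V'\setminus E'$. Both exchange the orbits, so $r=tt'=r_0\oplus r_1$. Since $r$ normalizes $N$, its blocks are Clifford gates. Since $trt=r^{-1}$, their symplectic matrices are $S$ and $S^{-1}$ for some $S$. An odd power of $r$ lies in $N$, so $S$ has odd order. If $S=1$, the blocks of $r$ are proportional to Pauli operators, and \eqref{Scalar} applied to $r^2$ gives $r^4=1$. This is excluded by lemma \ref{Groups}(c). Hence $S\ne1$.

Let $L$ be the image of $S+S^{-1}$, which is also the image of $S^2+1$. As $S^2\ne1$ is symplectic and of odd order, $\Z_2^{2n-2}$ is the orthogonal direct sum of $\ker(S^2+1)$ and $L\ne0$. So the symplectic form is nondegenerate on $L$. For each $b$, the group $G$ contains the gate
\[
(\I\otimes T_{Sb})\,r\,(\I\otimes T_b)\,r^{-1}=\I\oplus B,\qquad B\propto T_{(S+S^{-1})b}.
\]
Hence it contains gates $\I\oplus B_1$ and $\I\oplus B_2$, where $B_1,B_2$ are anticommuting multiples of Pauli operators.

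Let $B$ be any of $B_1$, $B_2$ and $B_1B_2$. The trace of $\I\oplus B$ is nonzero, so this gate has a fixed point by (F2). Its square $\I\oplus B^2$ has one too. By \eqref{Scalar}, $B^2=\pm\I$, and the minus sign is excluded because $Z_1$ has no fixed point. So $B_1^2=B_2^2=(B_1B_2)^2=\I$, which is impossible for anticommuting operators.

The second assertion of the proposition follows from lemma \ref{Positive} and (F3).
\end{proof}

One may also let the phase convention change when a gate is applied, as is done for Clifford circuits in \cite{Park}. This gives a characterization of the whole Clifford group.

\begin{Corollary}\label{Frames}
An $n$-qubit gate that maps one Pauli basis onto another is Clifford. A gate $g$ is Clifford if and only if there are two Wigner functions, with phase-point operators $A_v$ and $A'_v$, such that $\Tr[A'_{v'}\,gA_vg^\dagger]\ge0$ for all $v,v'$.
\end{Corollary}

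\begin{proof}
Let $g$ map the first basis onto the second. By proposition \ref{Qubits}, applied to both bases, $V$ and $g^{-1}Vg$ are regular normal subgroups of the symmetry group of the first basis. They coincide by lemma \ref{Cubic}. For the second claim, the matrix $\Tr[A'_{v'}gA_vg^\dagger]/D$ is orthogonal, so it is a permutation matrix if it is non-negative. Conversely, conjugation by a Clifford gate preserves the form \eqref{PhasePoint}.
\end{proof}

We now drop the assumption that the model is a Wigner representation. Neither the group nor the ontic space is assumed finite, and we do not assume that the model respects the composition of transformations. The operational equivalence that we use, between two decompositions of the completely depolarizing channel, generalizes the one in \cite{LWE}.

\begin{Proposition}\label{Models}
Consider a Pauli-complete $n$-qubit subtheory with group of gates $G$.
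\begin{itemize}
\item[(a)] If it has a preparation and transformation noncontextual model, then some Wigner function represents $G$ covariantly and is non-negative on $\mathcal S$. In particular, all the gates are Clifford.
\item[(b)] It has a noncontextual model if and only if some Wigner function represents $G$ covariantly and is non-negative on $\mathcal S$ and $\mathcal M$.
\item[(c)] The smallest Pauli-complete subtheory with group $G$ has a noncontextual model if and only if some Wigner function represents $G$ covariantly.
\end{itemize}
\end{Proposition}

\begin{proof}
\emph{(a)} The map $\rho\mapsto\mu_\rho$ preserves mixtures and $\mathcal S$ spans the Hermitian matrices, so it extends to a linear map into signed measures. Let $\nu=\mu_{\I/D}$. For $a\ne0$, the states $(\I\pm T_a)/D$ are perfectly distinguishable. Their measures are therefore mutually singular, and their average is $\nu$. So these measures are $(1\pm s_a)\nu$ for a measurable function $s_a:\Lambda\to\{\pm1\}$. Put $s_0=1$. By linearity,
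\begin{equation}\label{Density}
\mu_\rho(d\lambda)=D\,\Tr[A(\lambda)\rho]\,\nu(d\lambda),\qquad A(\lambda)=\frac1D\sum_as_a(\lambda)T_a .
\end{equation}
The function $A(\lambda)$ takes finitely many values, each of the form \eqref{PhasePoint}.

Fix $g\in G$. Draw $\lambda$ from $\nu$, and then $\lambda'$ from $\Gamma_g(\cdot|\lambda)$. We claim that
\begin{equation}\label{Transport}
A(\lambda')=gA(\lambda)g^\dagger\quad\text{almost surely.}
\end{equation}
For $a\neq0$, the states $g(\I\pm T_a)g^\dagger/D$ have measures $(1\pm s'_a)\nu$, where $s'_a(\lambda)=\Tr[A(\lambda)gT_ag^\dagger]$. These states are also perfectly distinguishable, so $s'_a=\pm1$ almost everywhere. By preparation noncontextuality, $\Gamma_g$ maps $(1\pm s_a)\nu$ to $(1\pm s'_a)\nu$. Hence $s'_a(\lambda')=s_a(\lambda)$ almost surely. This holds for every $a$, which proves \eqref{Transport}.

The uniform mixtures of the gates $T_v$ and of the gates $gT_v$ are both the completely depolarizing channel. Transformation noncontextuality gives $\sum_v\Gamma_{T_v}=\sum_v\Gamma_{gT_v}$. Choose, independently of $g$, a value $A_0$ that $A(\lambda)$ takes with positive probability, and put $A_v=T_vA_0T_v$. Condition on $A(\lambda)=A_0$. By \eqref{Transport}, the first mixture makes $A(\lambda')$ uniform on $\{A_v\}$, and the second makes it uniform on $\{gA_vg^\dagger\}$. The two sets are thus equal. So every $g\in G$ is a symmetry, and it is covariantly represented by proposition \ref{Qubits}.

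Finally, $\Gamma_{T_v}\nu=\nu$, so \eqref{Transport} shows that every $A_v$ has positive probability. The positivity of \eqref{Density} then gives $\Tr[A_v\rho]\ge0$ for all $\rho\in\mathcal S$.

\emph{(b)} Suppose that the model is also measurement noncontextual. The map $\Pi\mapsto\xi_\Pi$ preserves mixtures, with $\xi_0=0$ and $\xi_\I=1$, so it extends linearly. The effect $(\I+T_a)/2$ has probabilities one and zero on the states $(\I\pm T_a)/D$. Its response function is thus $(1+s_a)/2$ almost everywhere. By linearity, $\xi_\Pi(\lambda)=\Tr[A(\lambda)\Pi]$ almost everywhere, and so $W_\Pi\ge0$ for every effect of the subtheory.

The converse is the construction of \cite{Spekkens08,Catani}. Take $\Lambda=V$ and use $W_\rho$, $W_\varepsilon$ and $W_\Pi$. Each $W_\varepsilon$ is a mixture of permutation matrices and depends only on $\varepsilon$.

\emph{(c)} If $G$ is covariantly represented, it consists of Clifford gates. The states and effects of the smallest subtheory are then non-negative combinations of the operators $\I\pm T_a$. These are non-negative in every Wigner function, so (b) gives both directions.
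\end{proof}

Preparation noncontextuality cannot be omitted from part (a), even for Clifford gates and stabilizer states.

\begin{Proposition}\label{Separation}
The Pauli-complete subtheory of section \ref{Example} has a transformation and measurement noncontextual model, but its group $G_3$ permutes no Pauli basis. In particular, no Wigner function represents it covariantly.
\end{Proposition}

\begin{proof}
The model was given in section \ref{Example}. Let $C$ be the CCZ gate and $V'=CVC$. This group is generated by the $Z_i$ and by $X_1\mathrm{CZ}_{23}$, $X_2\mathrm{CZ}_{13}$, $X_3\mathrm{CZ}_{12}$. So $V'\le G_3$, $V'\ne V$, and $V'$ normalizes $V$. Conjugation by $C$ exchanges the two groups, so $V$ also normalizes $V'$.

Suppose that $G_3$ permutes a Pauli basis. The nonidentity elements of $V'$ are traceless, so they have no fixed points by (F2). Since $|V'|=|V|$, the group $V'$ acts regularly. This contradicts lemma \ref{Cubic}.
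\end{proof}

Let us turn to odd $d$. For an odd function $c:\Z_d^n\to\Z_d$, take $k(x,z)=c(x/2)$. Since $\sum_zT_{(x,z)}=D\ket{x/2}\bra{-x/2}$, the phase-point operators are
\begin{equation}\label{Twisted}
A^c_{(q,p)}=\sum_{y\in\Z_d^n}\omega^{2p\cdot y+c(y)}\ket{q+y}\bra{q-y}.
\end{equation}
They give the correct position marginal, $\sum_pA^c_{(q,p)}=D\ket q\bra q$. For a homogeneous cubic polynomial $f$ over $\Z_d$, let $C_f\ket u=\omega^{f(u)}\ket u$ be the cubic phase gate, familiar from the Clifford hierarchy \cite{HowardVala}. We will use the identity
\begin{equation}\label{Taylor}
f(q+y)-f(q-y)=2\nabla f(q)\cdot y+2f(y).
\end{equation}

\begin{Proposition}\label{Odd}
Let $d$ be odd and $D>3$. There is a subtheory containing the Pauli gates for which one Wigner function provides a noncontextual model, but which no Wigner function represents covariantly. For $d\ge5$ the first Wigner function can be chosen to factorize.
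\end{Proposition}

\begin{proof}
Take $f(u)=\sum_iu_i^3$ if $d\ge5$, and $f(u)=u_1^2u_2$ if $d=3$. One component of $\nabla f$ has a second difference equal to $6$ in the first case and to $2$ in the second. So $\nabla f$ is not affine. By \eqref{Taylor},
\[
C_fA^0_{(q,p)}C_f^\dagger=A^{2f}_{\sigma(q,p)},\qquad\sigma(q,p)=(q,p+\nabla f(q)).
\]
Conjugate all the states, gates and measurements of the stabilizer theory by $C_f$. Gross' operators $A^0$ give a non-negative representation of the stabilizer theory \cite{Gross}, so the operators $A^{2f}$ give one of the conjugated theory. They factorize for $d\ge5$. The new theory contains the Pauli gates, because $C_f^\dagger T_aC_f$ is a Pauli gate times a quadratic phase, and so is Clifford.

The Fourier gate $F$ acts on Gross' phase space as $(q,p)\mapsto(-p,q)$. Hence the gate $C_fFC_f^\dagger$ of the new theory sends $A^{2f}_{(q,p)}$ to a phase-point operator with position coordinate $\nabla f(q)-p$. This permutation is not affine, so the gate is not Clifford by (F3). Again by (F3), no Wigner function represents it covariantly.
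\end{proof}

The cases left out of proposition \ref{Odd} are true exceptions.

\begin{Proposition}\label{Qutrits}
For $d=3$, every symmetry of a factorized Wigner function is a Clifford gate. This includes every Wigner function of a single qutrit.
\end{Proposition}

\begin{proof}
For one qutrit, there are $81$ odd functions $k$. A shift of the origin adds a linear function to $k$, which leaves nine classes. The eight nonzero odd functions supported on a single line through the origin represent the eight nonzero classes, since a nonzero linear function is nonzero on three lines. A Clifford conjugation moves any of these eight functions to any other. So each factor may be taken to be either Gross' basis or
\[
B_{(q,p)}=\omega^{2p}\ket{q+1}\bra{q-1}+\omega^{-2p}\ket{q-1}\bra{q+1}+\ket{q+1}\bra{q+1}.
\]
Gross' operators square to $\I$. The operator $B_{(q,p)}$ has support projector $\Theta_q=\I-\ket q\bra q$, and its square is $B_{(q,p)}+\Theta_q$. These squares form a Pauli basis: their coefficients are those of $B_{(q,p)}$ for $x\neq0$, and have modulus $|2\omega^z+\omega^{-z}|/3\ne0$ for $x=0$.

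A symmetry permutes the squares of the phase-point operators, so it preserves the operator algebra of the $m$ qutrits of the second type. It is therefore a product $g_1\otimes g_2$ over the two types, and partial traces show that both factors are symmetries. Gross' operators satisfy $A^0_uA^0_w\propto T_{2(u-w)}$, so $g_1$ is Clifford.

The gate $g_2$ permutes the projectors $\Theta_q=\bigotimes_i\Theta_{q_i}$, which form a basis of the diagonal matrices. We have $\Tr[\Theta_q\Theta_{q'}]=2^{m-\mathrm{dist}(q,q')}$, with the Hamming distance. The induced map $\pi$ of $\Z_3^m$ is thus a Hamming isometry, made of a permutation of the coordinates and permutations of each $\Z_3$. All these maps are affine. So $g_2=P_\pi\Phi$, where $P_\pi\ket u=\ket{\pi u}$ is Clifford and $\Phi\ket u=\phi(u)\ket u$ is diagonal.

Each nonzero entry of $\bigotimes_iB_{(q_i,p_i)}$, in position $(u,u')$, equals $\omega^{p\cdot(u-u')}$. Since $\pi$ is affine, for each $q$ there is a vector $p$ such that $\phi(u)/\phi(u')=\omega^{p\cdot(u-u')}$ at all these positions. With $w=q+(1,\dots,1)$, they include $(w+e_i,w)$ and $(w+e_i+e_j,w)$, where $e_i\neq e_j$ are standard basis vectors. Hence, for all $w$, the ratio $\phi(w+e_i)/\phi(w)$ is a power of $\omega$, and
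\[
\phi(w+e_i+e_j)\,\phi(w)=\phi(w+e_i)\,\phi(w+e_j)\qquad(i\ne j).
\]
It follows that $\phi(u)\propto\prod_i\omega^{f_i(u_i)}$. Every function $f_i:\Z_3\to\Z_3$ has degree at most two, so $\Phi$ is Clifford.
\end{proof}

The counterexample of proposition \ref{Odd} becomes covariant after a change of basis in the Hilbert space. One might hope that the conjecture holds up to such a change. It does not.

\begin{Proposition}\label{Essential}
Let $d\ge5$ be prime and $n=5$. There is a Wigner function whose group $G$ of non-negatively represented gates is not unitarily conjugate to any subgroup of the Clifford group.
\end{Proposition}

\begin{proof}
Define
\[
h(y)=(y_1,\,y_2+y_1,\,y_3,\,y_4+y_3,\,y_5),\qquad f(y)=y_5(y_1y_4-y_2y_3),
\]
so that $f(hy)=f(y)$. Let $c(y)=2f(y)y_2/y_1$ if $y_1\ne0$, let $c(y)=2f(y)y_4/y_3$ if $y_1=0\ne y_3$, and let $c(y)=0$ otherwise. Then $c$ is odd and $c(hy)=c(y)+2f(y)$. By \eqref{Twisted} and \eqref{Taylor}, the gate $U\ket x=\omega^{f(x)}\ket{hx}$ satisfies
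\[
UA^c_{(q,p)}U^\dagger=A^c_{(hq,\;h^{-T}(p+\nabla f(q)))},
\]
so $U\in G$. The group $G$ also contains $V$ and the group $\mathcal D$ of diagonal Clifford gates $\omega^{Q(x)}$, $\deg Q\le2$, because $Q(q+y)-Q(q-y)=2\nabla Q(q)\cdot y$. Note that $|\mathcal D|=d^{n(n+3)/2}$.

Suppose that $R^\dagger GR$ consists of Clifford gates, and put $N=RVR^\dagger$. We first show that $R$ can be taken diagonal. We use Barry's theorem that, for an odd prime $d$, an abelian $d$-subgroup of $\mathrm{Sp}(2n,d)$ has order at most $d^{n(n+1)/2}$ \cite{Barry}. The quotient $\mathcal D/(\mathcal D\cap N)$ embeds as such a subgroup, so $|\mathcal D\cap N|\ge d^n$. The elements of $\mathcal D\cap N$ commute as operators, so they form a maximal commuting subgroup of $N$. Choose generators $\omega^{u_1(x)},\dots,\omega^{u_n(x)}$, with $\deg u_i\le2$ and $u_i(0)=0$. After multiplying $R$ on the right by a Clifford gate, these generators are the operators $RZ_iR^\dagger$. Then $x\mapsto u(x)$ is a bijection and $R\ket{u(x)}\propto\ket x$.

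The diagonal gates that normalize $N$ are therefore the gates $\omega^{Q(u(x))}$ with $\deg Q\le2$. They include $\mathcal D$ and are equally many, so they form $\mathcal D$. In particular, $u_i^2$ agrees as a function with a polynomial of degree at most two. As $\deg u_i^2\le4<d$, this forces $u_i$ to be linear. Absorbing the linear permutation into $R$, we may assume that $R\ket x=e^{2\pi i\theta(x)/d}\ket x$, with $\theta(x)\in\mathbb R/d\Z$.

Write $\Delta_a\theta(x)=\theta(x+a)-\theta(x)$. Since $R^\dagger X^aR$ is Clifford, $\Delta_a\theta$ is a polynomial of degree at most two plus a real constant. So $\tau(a,b,b')=\Delta_a\Delta_b\Delta_{b'}\theta$ is independent of $x$ and is a symmetric trilinear form over $\Z_d$. Since $R^\dagger UR$ is Clifford, the third differences of $f(x)+\theta(x)-\theta(hx)$ vanish. That is,
\[
\Delta_a\Delta_b\Delta_{b'}f=\tau(ha,hb,hb')-\tau(a,b,b').
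\]
Now $he_1=e_1+e_2$ and $he_3=e_3+e_4$, while $h$ fixes $e_2,e_4,e_5$. The triple $(e_1,e_4,e_5)$ gives $\tau(e_2,e_4,e_5)=1$. The triple $(e_2,e_3,e_5)$ gives $\tau(e_2,e_4,e_5)=-1$, a contradiction.
\end{proof}

Table \ref{Summary} collects the answers to the conjecture.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
System & All Wigner functions & Factorized Wigner functions & Propositions\\ \hline
$d=2$, any $n$ & true & true & \ref{Qubits}\\
$d=3$, $n=1$ & true & true & \ref{Qutrits}\\
$d=3$, $n\ge2$ & false & true & \ref{Odd}, \ref{Qutrits}\\
odd $d\ge5$, any $n$ & false & false & \ref{Odd}
\end{tabular}
\end{ruledtabular}
\caption{\textbf{Status of conjecture 1 of \cite{Catani}.} An entry is ``true'' if every Wigner function in the class that provides a transformation noncontextual model of a subtheory also represents it covariantly.}
\label{Summary}
\end{table}

\section{Discussion}
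\label{Discussion}

For Pauli-complete qubit subtheories, the phase space and its affine symplectic dynamics follow from preparation and transformation noncontextuality. Adding any single non-Clifford gate to the Pauli gates makes such a subtheory contextual. So does adding the three controlled-$Z$ gates on three qubits, by propositions \ref{Models} and \ref{Separation}. In odd dimensions, by contrast, a noncontextual Wigner model can have nonlinear dynamics. This is consistent with the uniqueness theorem of \cite{SDSP}, which assumes the whole stabilizer theory.

Proposition \ref{Qubits} also applies when sharp Pauli measurements are unavailable, provided that the model comes from an operator basis, as it does under the hypotheses of \cite{SSPS}. The gates then permute the basis. If they include the Pauli gates, these act transitively, because the only Pauli-invariant operators are the multiples of $\I$. The basis is thus a Pauli basis, and all the gates are Clifford.

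Our results also bear on the third notion studied in \cite{Catani}, positivity preservation. It is shown there to be weaker than covariance, through the action of the Hadamard gate on stabilizer states. By lemma \ref{Positive} and proposition \ref{Qubits}, the gap closes for qubits if a gate must preserve all the non-negative states of a Wigner function.

Two questions remain open. Our arguments are exact, and an experimental test would need a lower bound on the negativity of a gate in terms of its distance from the Clifford group, uniform in the phase convention. It would also be interesting to classify the symmetry groups of Wigner functions in odd dimensions, since proposition \ref{Essential} shows that they go beyond the conjugates of Clifford subgroups.

\end{document}
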